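\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Int}{\operatorname{int}}
\numberwithin{equation}{section}

\begin{document}

\title[Goeritz groups of cores of lens spaces]{Goeritz groups of cores of lens spaces in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A knot in bridge position with respect to a Heegaard splitting has a Goeritz group, which acts on the disk complex of the bridge surface.
For the unknot and the cores of all lens spaces, in every genus and with any number of bridges, we construct a finite equivariant model for this action and obtain an exact formula for its Euler characteristic, summed over the bridge surfaces.
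The formula is a count of closed walks on the integers.
\end{abstract}

\maketitle

\section{Introduction}

A Heegaard splitting cuts a closed orientable $3$-manifold into two handlebodies, and its {\it Goeritz group} records the symmetries of this decomposition up to isotopy.
In genus two, finite presentations were found for the $3$-sphere in \cite{Ak} and \cite{C1}, for $L(p,1)$ in \cite{C2}, and for the remaining lens spaces in \cite{CK}.
Each comes from an action, with finite quotient, on a tree.
In higher genus the information is qualitative.
For the $3$-sphere, Powell's generating set was confirmed in genus three in \cite{FS}, and a proof for all genera is claimed in the preprint \cite{Ig}, which we do not use.
The disk complex of a Heegaard surface of the $3$-sphere is a wedge of spheres \cite{CT}.

A Goeritz group is also defined when the splitting puts a knot in bridge position \cite{HIKK}, and it was determined for genus one and one bridge in \cite{KT}.
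The basic knots in a lens space are the {\it cores} of its genus one splitting; in the $3$-sphere the core is the unknot.
The earlier result closest to ours is that of Lee \cite{Le}: a bridge sphere for the unknot with at least two bridges has non-contractible disk complex.

Here we treat the cores of all lens spaces, for every genus $g$ and every number $b\geq1$ of bridges.
We show that the disk complex, after an equivariant thickening, becomes contractible when finitely many orbits of simplices with finite stabilizers are added.
The Goeritz group therefore has an Euler characteristic $e$ relative to the disk complex.
Our main result, Theorem \ref{thm:main}, states that for the core of $L(p,q)$ and $n=g+b-1$,
\[
\sum e=-\frac1n\Bigl(u+\frac{w}{2bp}\Bigr).
\]
The sum is over the bridge decompositions of type $(g,b)$, and $u$ and $w$ count explicit families of closed walks of length $2n$ on $\mathbb Z$.
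As far as we know, this is the first exact formula of this kind for Goeritz groups of unbounded genus.
It extends Lee's non-contractibility to every genus and every lens space.
We do not reach the case $b=0$ of closed Heegaard surfaces, and we do not settle the conjecture on finite presentations recorded in \cite{C2}.

As in \cite{C1} and \cite{C2}, we look for a contractible complex and prove its contractibility by disk surgery, a method going back to \cite{Mc}.
The new vertices are the traces, on the bridge surface, of meridian disks of the knot exterior.
The principle that an incompressible surface controls the disk complex is due to Bachman \cite{Ba}, and counting filling arc systems follows Harer and Zagier \cite{HZ}.
Our count is the logarithm of the meander matrix, twisted by a rotation.
We evaluate it with the determinant formula of \cite{DGG} and the complex of Pasquier and Saleur \cite{PS}; see also \cite{GL}.
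A different relation between Temperley--Lieb sums and surfaces appears in \cite{FK}.

We fix integers $n,b\geq1$ and coprime integers $0\leq q<p$, and put
\[
r=bp,\qquad j=bq .
\]
The case $(p,q)=(1,0)$ is the $3$-sphere.
A {\it walk} is a path on $\mathbb Z$ from $0$ to $0$ with $2n$ steps $\pm1$.
We write $[\![\,\cdot\,]\!]$ for the truth value, $0$ or $1$, of a condition.

\section{Cycles of noncrossing matchings}
\label{sec:matchings}

Let $M_r$ be the set of noncrossing perfect matchings of the $2r$-th roots of unity, and let $\rho$ be the rotation by $2\pi/r$.
Two matchings $a,a'$, drawn in the two hemispheres of a sphere, form $r-d(a,a')$ circles.
This defines $d(a,a')\geq0$, which vanishes only for $a=a'$.
A {\it cycle} of type $(r,j)$ and length $m\geq1$ is a sequence $(a_i)_{i\in\mathbb Z}$ in $M_r$ with
\[
a_{i+1}\neq a_i,\qquad a_{i+m}=\rho^ja_i,\qquad \sum_{i=0}^{m-1}d(a_i,a_{i+1})=2n .
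\]
Since $m\leq 2n$, there are finitely many cycles.
The {\it mass} of a cycle is $(-1)^{m-1}/m$.
Its {\it partition} is the finest partition of the $2r$ points such that every pair of every $a_i$ lies in a block.
Denote by $A(r,j)$ the total mass of all cycles, by $B(r,j)$ that of the cycles with a single block, and by $A^\times(r,j)$ that of the cycles whose partition is crossing.
Finally, put
\[
P(k,i)=\sum_{\zeta^k=1}\zeta^i(2+\zeta+\zeta^{-1})^n=k\sum_{s\equiv i\ (k)}\binom{2n}{n+s},\qquad P(k)=P(k,0).
\]

\begin{prop}
\label{prop:trace}
We have
\[
A(r,j)=-\frac1{2n}\sum_{\substack{1\leq k\leq b\\ kp\neq1}}\binom{2b}{b-k}\bigl(P(kp+1)+P(kp-1)-2P(kp,kq)\bigr).
\]
\end{prop}

\begin{proof}
The symmetric matrix $G(\delta)=(\delta^{-d(a,a')})$ acts on $\mathbb C^{M_r}$ and commutes with $\rho$.
Expanding the logarithm in powers of $G-I$ shows that $A(r,j)$ is the coefficient of $\delta^{-2n}$ in $\tr(\rho^j\log G)$.
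Let $G_\omega$ be the restriction of $G$ to the $\omega$-eigenspace of $\rho$.
Its determinant is a product of factors $1-\delta_0/\delta$, so
\begin{equation}
\label{eq:roots}
A(r,j)=-\frac1{2n}\sum_{\delta_0\neq0}\delta_0^{2n}\sum_\omega\omega^j\ord_{\delta_0}\det G_\omega .
\end{equation}
Put $c_i=\binom{2r}{r-i}$ and $[k]=(v^k-v^{-k})/(v-v^{-1})$, and define the polynomials $U_i$ by $U_i(v+v^{-1})=[i+1]$.
By \cite[(5.6)]{DGG},
\[
\det(\delta^rG)=\prod_{i=1}^rU_i(\delta)^{c_i-2c_{i+1}+c_{i+2}} .
\]
So we need only consider $\delta_0=-v-v^{-1}$, where $\zeta=v^2$ has finite order $h\geq3$.
At this point $\det G$ vanishes to order
\[
\mu=\sum_{l\geq1}(c_{lh-1}-2c_{lh}+c_{lh+1}).
\]
Note that $[k]=0$ exactly when $h$ divides $k$.

Give the basis vectors $e_\pm$ of $\mathbb C^2$ the weights $\pm1$.
Define $E$ on the tensor powers of $\mathbb C^2$ by $Ee_-=e_+$, $Ee_+=0$ and $E(x\otimes y)=Ex\otimes y+v^{\lambda}x\otimes Ey$, for $x$ of weight $\lambda$.
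By induction on $k$,
\begin{equation}
\label{eq:powers}
\begin{aligned}
E^k(x\otimes e_+)&=E^kx\otimes e_+,\\
E^k(x\otimes e_-)&=E^kx\otimes e_-+v^{\lambda+k-1}[k]\,E^{k-1}x\otimes e_+,\\
E^k(e_+\otimes x)&=v^k\,e_+\otimes E^kx,\\
E^k(e_-\otimes x)&=v^{-k}e_-\otimes E^kx+[k]\,e_+\otimes E^{k-1}x .
\end{aligned}
\end{equation}
Call a graded Jordan block of $E$ a {\it string}.
The tensor product of a string of length $l$ with $\mathbb C^2$ is a sum of at most two strings.
By \eqref{eq:powers}, their lengths are $l+1$ and $l-1$ if $l<h$, and both are $h$ if $l=h$.
By induction, every string in a tensor power either has length $h$, or is shorter and has weights symmetric about $0$.

Let $T_s$ be the weight $2s$ subspace of $(\mathbb C^2)^{\otimes2r}$, and consider the complex
\begin{equation}
\label{eq:complex}
\cdots\longrightarrow T_{1-h}\xrightarrow{E^{h-1}}T_0\xrightarrow{\;E\;}T_1\xrightarrow{E^{h-1}}T_h\xrightarrow{\;E\;}T_{h+1}\longrightarrow\cdots .
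\end{equation}
A string of length greater than one meets exactly two terms, which are consecutive, and the map between them is an isomorphism on the string.
Hence \eqref{eq:complex} has homology only at $T_0$.
This homology $H$ has dimension
\[
\sum_{l\in\mathbb Z}(c_{lh}-c_{lh+1})=|M_r|-\mu .
\]

Number the points from $1$ to $2r$.
For $a\in M_r$, let $\iota(a)\in T_0$ be the product over the pairs of $a$ of the tensors $e_+\otimes e_--v\,e_-\otimes e_+$.
Let $\varepsilon_a$ be the product over the pairs of the functionals with $e_-\otimes e_+\mapsto1$, $e_+\otimes e_-\mapsto-v^{-1}$ and $e_\pm\otimes e_\pm\mapsto 0$.
Then $E\iota(a)=0$ and $\varepsilon_aE=0$.
The two zigzag compositions are the identity and a circle has value $\delta_0$, so $\varepsilon_{a'}\iota(a)=\delta_0^{\,r-d(a,a')}$.
Thus $G(\delta_0)$ factors through $H$, and $\dim\ker G(\delta_0)\geq\mu$.
On the other hand, $\dim\ker G_\omega(\delta_0)\leq\ord_{\delta_0}\det G_\omega$ for each $\omega$.
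So all these inequalities are equalities.
Consequently the inner sum in \eqref{eq:roots} is the trace of $\rho^j$ on $\ker G(\delta_0)$, and $\iota$ identifies $\mathbb C^{M_r}/\ker G(\delta_0)$ with $H$.

Define $\sigma$ on $T_s$ by $\sigma(x\otimes e_\pm)=v^{\pm(s-1)}e_\pm\otimes x$.
By \eqref{eq:powers}, it commutes with $E^k\colon T_s\to T_{s+k}$ whenever $\zeta^{2s+k-1}=1$, so it is an automorphism of \eqref{eq:complex}.
It sends $\iota(a)$ to $-\iota(a')$, where $a'$ is $a$ shifted by one point.
Hence $\sigma^2$ induces $\rho$ on $H$.
The basis vectors contributing to the trace of $\sigma^{2j}$ on $T_s$ are the words of period $2b$.
They exist only if $s=kp$ for an integer $k$; then there are $\binom{2b}{b+k}$ of them, and each contributes $\zeta^{(s-1)kq}$.
The Hopf trace formula gives
\[
\tr(\rho^j|H)=\sum_{k\in\mathbb Z}\binom{2b}{b+k}\bigl(\zeta^{-kq}[\![\zeta^{kp}=1]\!]-[\![\zeta^{kp-1}=1]\!]\bigr).
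\]
For large $h$ we have $\mu=0$, so the formula then gives the trace on $\mathbb C^{M_r}$.
Subtracting, the trace of $\rho^j$ on $\ker G(\delta_0)$ is
\[
\sum_{\substack{k\geq1\\kp\neq1}}\binom{2b}{b-k}\bigl([\![\zeta^{kp+1}=1]\!]+[\![\zeta^{kp-1}=1]\!]-(\zeta^{kq}+\zeta^{-kq})[\![\zeta^{kp}=1]\!]\bigr).
\]
The two values $\pm\delta_0$ correspond to the two values $\zeta^{\pm1}$, and $\delta_0^2=2+\zeta+\zeta^{-1}$.
So \eqref{eq:roots} is a sum over roots of unity $\zeta\neq\pm1$.
We may include $\zeta=1$, where the last display vanishes, and $\zeta=-1$, where $\delta_0=0$.
This gives the formula.
\end{proof}

\begin{lemma}
\label{lem:blocks}
The difference $A(r,j)-A^\times(r,j)$ equals
\[
\sum_{k=1}^b\binom{2b}{b-k}B(k,0)\quad\text{if }p=1,
\]
and it equals
\[
\sum_{k=1}^b\binom{2b}{b-k}\bigl(B(kp,kq)+p(b+k)B(k,0)\bigr)\quad\text{if }p\geq2 .
\]
\end{lemma}

\begin{proof}
Fix a $\rho^j$-invariant noncrossing partition $\pi$ with blocks of even size.
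An invariant refinement of $\pi$ is a choice of an invariant refinement $\pi_O$ for each orbit $O$ of blocks.
The matchings refining it form a product over the orbits, and the corresponding submatrix of $G$ is a tensor product $\bigotimes_OG(\pi_O)$.
So the cycles whose partition refines $(\pi_O)$ have total mass equal to the coefficient of $\delta^{-2n}$ in
\[
\sum_O\tr\bigl(\rho^j\log G(\pi_O)\bigr)\prod_{O'\neq O}f(\pi_{O'}),
\]
where $f$ counts the invariant noncrossing matchings that refine its argument.

Apply M\"obius inversion in each $\pi_O$.
This replaces $f(\pi_{O'})$ by $1$ if $O'$ consists of pairs, and by $0$ otherwise.
Hence the cycles with partition exactly $\pi$ have total mass zero unless exactly one orbit $O$ does not consist of pairs.
A block with nontrivial stabilizer contains the center of the disk in its convex hull, so it is invariant.
If $O$ is an invariant block, it has $2kp$ points for some $k$, and the total mass is $B(kp,kq)$.
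Otherwise $O$ consists of $p$ blocks of $2k$ points, and $\rho^j$ permutes $p$ equal tensor factors cyclically.
The trace of such a permutation composed with $\log(G^{\otimes p})$ is $p\tr\log G$, so the total mass is $pB(k,0)$.

To count the partitions, pass to the quotient disk, which has $2b$ boundary points.
It has $\binom{2b}{b-k}$ noncrossing diagrams made of a distinguished block of size $2k$ and $b-k$ chords: a diagram is determined by the counterclockwise initial points of its chords, and these are arbitrary.
For $p\geq2$, the image of the center lies in the distinguished block in the first case.
In the second case it lies in any of the $b+k$ complementary regions.
Since $B(1,0)=0$, the lemma follows.
\end{proof}

Let $w(k)$ be the number of walks that visit exactly $k$ integers.
Note that $w(1)=0$.

\begin{lemma}
\label{lem:walks}
For $k\geq2$ we have $P(k+1)-2P(k)+P(k-1)=w(k)$.
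For $0<j<r$, the difference $P(r)-P(r,j)$ is $r$ times the number of walks avoiding $j$ and $j-r$.
\end{lemma}

\begin{proof}
The number $P(k)-4^n=\sum_{l=1}^{k-1}(2\cos(\pi l/k))^{2n}$ counts the closed paths of length $2n$ in the path graph with $k-1$ vertices.
A walk visiting $R$ integers has $\max(0,k-R)$ translates in that graph, and taking second differences proves the first claim.
The second claim is the reflection principle, applied to the binomial expression for $P$.
\end{proof}

\section{Compressing disks in a solid torus}
\label{sec:disks}

Let $X$ be the quotient of $D^2\times\mathbb R$ by $(z,t)\mapsto(e^{2\pi iq/p}z,t+1)$.
It is a solid torus.
The images of the lines $\{z\}\times\mathbb R$ are its {\it fibers}, and $t\bmod1$ is the {\it height}.
The $2r$ lines with $z^{2r}=1$ project to a union $C$ of $2b$ fibers.
We call the annuli of $\partial X-C$ {\it gaps}, and color them alternately black and white.
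Let $\mathcal D$ be the group of diffeomorphisms of $X$ that are isotopic to the identity and preserve $C$ and the coloring.

In this section and the next, $S$ is a properly embedded compact surface in $X$ with no closed component, with $\partial S=C$, and with $\chi(S)=-2n$.
It may be disconnected.
It is null-homologous mod $2$, so it divides $X$ into a black and a white side, and the components of both are irreducible.
No component of $S$ is a disk, because fibers are essential in $X$.
Let $\mathcal G(S)$ be the group of path components of the stabilizer of $S$ in $\mathcal D$.

A {\it compressing disk} is a disk in $\Int X$ that meets $S$ exactly in its boundary, an essential curve of $S$.
The {\it disk complex} $\Gamma(S)$ has the isotopy classes of compressing disks as vertices, and pairwise disjoint disks span its simplices.
By irreducibility, a vertex is determined by its boundary curve and its side, and adjacency is disjointness of the curves up to isotopy.

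We use a theorem of Meeks and Yau \cite{MY}.
In a compact $3$-manifold with convex boundary, least area disks bounded by null-homotopic simple closed curves on the boundary are embedded, and they are disjoint when their boundaries are.
Thus disks can be chosen for any family of such curves so that disjoint curves bound disjoint disks.

\begin{lemma}
\label{lem:clean}
Let $\Delta$ be a disk in $X$ with interior transverse to $S$.
Suppose that $\partial\Delta$ is an essential curve of $S$, or else meets $S$ only on $\partial X$.
\begin{enumerate}
\item If all circles of $\Int\Delta\cap S$ are inessential in $S$, they can be removed by changing $\Delta$, keeping its boundary and its arcs of intersection with $S$.
\item Otherwise one of these circles bounds a compressing disk.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take a circle that is innermost on $S$.
The disk it bounds in $S$ contains no other point of $\Delta$.
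Replace the corresponding subdisk of $\Delta$ by a parallel copy of this disk, and repeat.
For (2), apply (1) to the subdisk bounded by a circle that is innermost on $\Delta$ among the essential ones.
\end{proof}

A {\it page} of $X$ is a properly embedded disk, transverse to $S$, whose boundary is a circle of constant height.
We also need a variant.
Let $N\subset X$ be a codimension zero submanifold containing $S$, and suppose its frontier contains an open annulus, disjoint from $S$ and foliated by circles that bound disks in $N$.
A page of $N$ is a properly embedded disk in $N$, transverse to $S$ and bounded by a leaf.

In either case, with $N=X$ in the first, let $Z(N)$ be the following simplicial complex.
Its vertices are the individual pages of $N$ and the individual compressing disks in $\Int N$; we do not pass to isotopy classes.
Its simplices are the pairwise disjoint families.

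\begin{lemma}
\label{lem:Z}
The complex $Z(N)$ is contractible.
\end{lemma}

\begin{proof}
For a simplex $\eta$ consisting of compressing disks, possibly empty, let $Z_\eta$ be the subcomplex spanned by the pages disjoint from $\eta$.
We claim that $Z_\eta$ is contractible.

Disjoint disks in $\Int N$ can be shrunk by an ambient isotopy, so every leaf bounds a page disjoint from $\eta$.
Given a simplicial map of a sphere to $Z_\eta$, choose $\Delta_*\in Z_\eta$ with a new boundary leaf and transverse to the pages in the image.
These pages meet $\Delta_*$ in circles.
Among all these circles, take one bounding a subdisk $D$ of $\Delta_*$ of least area, and let $\Delta$ be its page.
By minimality, $\Int D$ misses $\Delta$, and $D$ misses every page in the image that is disjoint from $\Delta$.
Surger $\Delta$ along $D$, push the resulting disk off $\Delta$ towards the side of $D$, and push it off $D$.
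We obtain a page $\Delta'\in Z_\eta$ that is disjoint from $\Delta$ and its neighbors in the image, and that meets $\Delta_*$ in fewer circles.
Replacing $\Delta$ by $\Delta'$ changes the map by a homotopy.
After finitely many steps the image lies in the star of $\Delta_*$, which proves the claim.

Now $Z(N)$ is built from $Z_\emptyset$ by attaching the joins $\eta*Z_\eta$ along $\partial\eta*Z_\eta$, in order of dimension.
Both joins are contractible, so the homotopy type does not change.
\end{proof}

The components of the preimage $\widetilde S\subset D^2\times\mathbb R$ of $S$ partition its $2r$ boundary lines.
Denote this partition by $\pi(S)$.
We call $S$ a {\it bridge surface} if it is connected and each side is a compression body with outer boundary $S$, whose inner boundary is the union of the gaps of its color.
In that case $\pi_1(S)\to\pi_1(X)$ is onto, so $\pi(S)$ has a single block.

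\begin{prop}
\label{prop:structure}
Suppose that $\Gamma(S)$ is not contractible.
Then $\pi(S)$ is noncrossing, and if it has a single block, then $S$ is a bridge surface.
\end{prop}

\begin{proof}
Let $N$ be the union of the characteristic compression bodies of $S$ on its two sides (\cite{Bo}, \cite{CG}).
It is obtained from $S\times[-1,1]$ by compressing maximally on both sides and filling in spheres.
Its frontier $F$ is incompressible in the closure of $X-N$ and in each of the compression bodies.
Every compressing disk for $S$ can be isotoped into $N$.

Suppose that $F$ has a compressing disk in $N$, and foliate an annular neighborhood of its boundary.
Every page of $N$ meets $S$ in an essential circle, since otherwise Lemma \ref{lem:clean} would compress $F$ inside a compression body.
Send each page to the class of a disk given by Lemma \ref{lem:clean}(2), and each compressing disk to its own class.
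Disjoint objects go to disks with disjoint boundaries, so this is a simplicial map $Z(N)\to\Gamma(S)$.
Every finite subcomplex of $\Gamma(S)$ lifts to $Z(N)$: put the curves in minimal position and span them by least area disks.
By Lemma \ref{lem:Z}, $\Gamma(S)$ is contractible, contrary to the hypothesis.

So $F$ is incompressible in $X$.
It is two-sided and has no sphere or disk component, hence it consists of annuli bounded by fibers.
After an isotopy, $F$ is a union of fibers \cite{Wa}.
The preimage of $N$ is then $R\times\mathbb R$, where $R$ is a union of regions cut from $D^2$ by disjoint arcs.
Each component of $R\times\mathbb R$ contains exactly one component of $\widetilde S$, so $\pi(S)$ is noncrossing.
If there is one block, $R$ is connected and contains all $2r$ points.
Then each annulus of $F$ is parallel to a gap through $X-N$, and $S$ is a bridge surface.
\end{proof}

\section{The complex of traces and disks}
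\label{sec:complex}

A page of $X$ meets $S$ in $r$ arcs and possibly some circles.
If there are no circles, we call the system of arcs, up to isotopy fixing the endpoints, a {\it trace}.
Each of its arcs lifts to an arc of $\widetilde S$ joining different lines, so it is essential in $S$.
An annular component of $S$ lifts to strips, so on such a component a trace is determined by its height.

The group $\mathbb R$ acts on traces by sliding all endpoints along $C$ by the same amount of height.
A {\it trace class} is an orbit of this action.
Every element of $\mathcal G(S)$ has a representative that is a translation on the torus $\partial X$, and this translation is unique up to sliding along $C$.
Hence $\mathcal G(S)$ acts on trace classes.

Give the non-annular components of $S$ hyperbolic metrics with geodesic boundary; there is at least one, since $n\geq1$.
An arc of a trace $\gamma$ in such a component is homotopic, with its ends sliding, to a unique geodesic arc orthogonal to $\partial S$.
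Let $\varphi(x)\in\mathbb R$ be the change in height of an endpoint $x$ under this homotopy, and let $\lambda(\gamma)$ be the average of $\varphi$ over these endpoints.
Sliding $\gamma$ by $s$ lowers $\lambda(\gamma)$ by $s$.
So each class contains exactly one trace with $\lambda=0$, which we call {\it normalized}.

\begin{lemma}
\label{lem:normal}
Two disjoint traces in the same class cobound a family of rectangles in $S$, running upward from one of them to the other.
A family of disjoint traces in distinct classes can be slid to the normalized representatives while staying disjoint.
\end{lemma}

\begin{proof}
Let $\gamma,\gamma'$ be disjoint, with $\gamma'$ higher than $\gamma$ by $s\in(0,1)$.
An endpoint $x$ of $\gamma$ is followed along $C$ by an endpoint $x'$ of $\gamma'$, and then by an endpoint $x''$ of $\gamma$.
Straightening disjoint arcs weakly preserves the order of their ends, so
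\[
\varphi(x)\leq s+\varphi(x')\leq1+\varphi(x'').
\]
Averaging shows that $s_0=s+\lambda(\gamma')-\lambda(\gamma)$ lies in $[0,1]$.
This number is the difference in height of the normalized representatives.

If $s_0=0$, the first inequality is an equality for every $x$.
The arcs at $x$ and $x'$ are then parallel.
Lifting the rectangle between them to $D^2\times\mathbb R$ shows that both of its sides on $C$ run upward by $s$.
Thus $\gamma'$ is obtained by sliding $\gamma$ by $s$.
The case $s_0=1$ is symmetric.

If $0<s_0<1$, the normalized representatives have different heights, so the classes are distinct.
Slide all the traces at constant speeds to their normalized positions.
The difference in height of $\gamma$ and $\gamma'$ moves linearly from $s$ to $s_0$, so no two endpoints collide.
\end{proof}

Define the {\it complex of traces and disks} $Y(S)$ to be the flag complex whose vertices are the trace classes and the vertices of $\Gamma(S)$.
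Two vertices are adjacent if they have representatives that are disjoint on $S$, a disk being represented by its boundary.
The group $\mathcal G(S)$ acts on $Y(S)$, and $\Gamma(S)$ is an invariant full subcomplex.

\begin{theorem}
\label{thm:contractible}
The complex $Y(S)$ is contractible.
\end{theorem}

\begin{proof}
Define $\psi\colon Z(X)\to Y(S)$ as follows.
A compressing disk goes to its class.
A page with an essential circle goes to the class of a disk given by Lemma \ref{lem:clean}(2).
Any other page goes to the class of its arcs, which form a trace by Lemma \ref{lem:clean}(1).
In each case the image is represented by a part of the intersection of the object with $S$, so $\psi$ is simplicial.

Take a finite subcomplex of $Y(S)$.
Represent its trace classes by normalized traces, drawn with geodesic arcs on the hyperbolic components and with the leaves of a fixed fibration on the annular ones.
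Represent its disks by closed geodesics, using two nearby copies if a curve bounds on both sides.
By Lemma \ref{lem:normal}, adjacent vertices now have disjoint representatives.
Each trace, together with the circle of its height, gives a system of closed curves on the boundaries of the two sides.
These curves bound disks, whose union is a page.
Choosing least area disks for all the curves, we get a simplicial lift of the subcomplex to $Z(X)$.
By Lemma \ref{lem:Z}, the subcomplex is null-homotopic in $Y(S)$.
\end{proof}

A simplex is {\it filling} if it consists of trace classes and their disjoint representatives cut $S$ into disks.
The other simplices form a subcomplex $Y_0(S)$ containing $\Gamma(S)$.

\begin{lemma}
\label{lem:nonfilling}
The inclusion $\Gamma(S)\to Y_0(S)$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $\tau$ be a nonempty, non-filling simplex of trace classes, and let $\Gamma_\tau$ be the subcomplex of disks adjacent to all its vertices.
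Realize $\tau$ by disjoint pages.
They cut $X$ into balls, and some ball contains a piece of $S$ that is not a disk.
Among the boundary circles of the non-disk pieces in this ball, take one that is innermost on the boundary sphere.
Push it slightly into its piece, obtaining a curve $c$.

The curve $c$ is essential in $S$.
Indeed, a disk in $S$ bounded by $c$ could not meet the traces, whose arcs reach $\partial S$, so the piece would be a disk.
Also, $c$ bounds a disk near the boundary sphere whose interior meets only disk pieces of $S$.
By Lemma \ref{lem:clean}(1), $c$ bounds a compressing disk.
Since $c$ is peripheral in its piece, $\Gamma_\tau$ is a cone on this disk.

Finally, $Y_0(S)$ is built from $\Gamma(S)$ by attaching the contractible joins $\tau*\Gamma_\tau$ along the contractible joins $\partial\tau*\Gamma_\tau$, in order of dimension.
\end{proof}

Let $\tau$ be a filling simplex with $m$ vertices, realized by disjoint pages.
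By Lemma \ref{lem:normal} and irreducibility, these pages are unique up to an isotopy preserving $S$.
A {\it marking} of $\tau$ is a choice of a lift of one page to $D^2\times\mathbb R$, and of one of the $r$ boundary lines of $\widetilde S$ that have a black gap on their counterclockwise side, both up to a common deck transformation.
There are $mr$ markings.
Given one, number the lifted pages by $\mathbb Z$ in order of height, starting from the chosen page.
Rotate the chosen line to $z=1$, and let $a_i\in M_r$ be the matching drawn by $\widetilde S$ on the $i$-th page.

\begin{lemma}
\label{lem:coding}
This construction is a bijection from the $\mathcal D$-orbits of triples $(S,\tau,\text{marking})$ to the cycles of type $(r,j)$.
The partition of the cycle is $\pi(S)$, up to rotation.
The stabilizer of $\tau$ in $\mathcal G(S)$ acts freely on the markings.
\end{lemma}

\begin{proof}
The deck transformation gives $a_{i+m}=\rho^ja_i$.
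Between consecutive pages, $\widetilde S$ consists of $r-d(a_i,a_{i+1})$ disks.
Since $S$ is glued from these disks along $mr$ arcs, $\sum_{i=0}^{m-1}d(a_i,a_{i+1})=-\chi(S)=2n$.
If $a_i=a_{i+1}$, the disks between these pages are rectangles.
Then two vertices of $\tau$ coincide if $m\geq2$, and $\chi(S)=0$ if $m=1$.
Both are impossible, so $(a_i)$ is a cycle.
Its partition is visibly $\pi(S)$.

Conversely, given a cycle, draw $a_i$ in $D^2\times\{i/m\}$.
In each slab, span the circles formed by $a_i$, $a_{i+1}$ and the vertical lines by disjoint disks, and do so equivariantly.
The quotient is a surface $S$ with $m$ disjoint traces that cut it into disks.
If two of the traces were in the same class, Lemma \ref{lem:normal} would make all matchings between them equal.
So they span a filling simplex with the given cycle.

Suppose that two marked pairs have the same cycle.
Match their boundary tori, then their pages, and then the disk systems in the complementary balls.
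This gives a diffeomorphism of $X$ preserving the oriented fiber and meridian, which therefore lies in $\mathcal D$.
Finally, an element of $\mathcal G(S)$ that fixes $\tau$ and a marking can be isotoped to preserve each page and to be the identity on $\partial X$ and on the traces.
The rest of $S$ and of the pages consists of disks, and the rest of $X$ consists of balls, so the element is trivial.
\end{proof}

We can now define the invariant.
For any group $\mathcal G$, a finitely generated projective $\mathbb Q\mathcal G$-module has a rank: the coefficient of the identity in the trace of an idempotent matrix defining it \cite[Chapter IX]{Br}.
A module induced from a one-dimensional representation of a finite subgroup $F$ has rank $1/|F|$.
Suppose that the rational chain complex of the pair (cone on $\Gamma(S)$, $\Gamma(S)$) is quasi-isomorphic to a bounded complex of finitely generated projective $\mathbb Q\mathcal G(S)$-modules.
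The alternating sum of their ranks is then independent of choices.
We denote it by $e(S)$ and call it the {\it relative Euler characteristic}.

If $\mathcal H$ is a torsion-free subgroup of finite index, then $[\mathcal G(S):\mathcal H]\,e(S)$ is the ordinary Euler characteristic of the $\mathcal H$-equivariant homology of this pair.
If $\Gamma(S)$ is contractible, then $e(S)=0$.

\begin{theorem}
\label{thm:finite}
The group $\mathcal G(S)$ has finitely many orbits of filling simplices, each with finite stabilizer, and $e(S)$ is defined.
For fixed $n$, all but finitely many $\mathcal D$-orbits of surfaces have contractible disk complex.
Moreover, $r\,e(S)$ is the total mass of the cycles that correspond to the orbit of $S$.
\end{theorem}

\begin{proof}
There are finitely many cycles, so Lemma \ref{lem:coding} gives finitely many orbits of pairs $(S,\tau)$, with finite stabilizers $\mathcal G_\tau$.
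If $S$ has no filling simplex, then $\Gamma(S)$ is contractible by Theorem \ref{thm:contractible} and Lemma \ref{lem:nonfilling}.
In general, these two results show that the chain complex of $(Y(S),Y_0(S))$ is equivariantly quasi-isomorphic to that of the cone pair.
Hence
\[
e(S)=\sum_\tau\frac{(-1)^{\dim\tau}}{|\mathcal G_\tau|},
\]
summed over the orbits of filling simplices.
An orbit of dimension $m-1$ gives $mr/|\mathcal G_\tau|$ cycles, each of mass $(-1)^{m-1}/m$.
\end{proof}

\section{Goeritz groups of cores of lens spaces}
\label{sec:main}

Fill $X$ with a solid torus in which the boundary fibers bound meridian disks.
We denote the resulting lens space by $L(p,q)$, and the core of the filling by $K$.
Every core of every lens space arises in this way, and for $p=1$ we get the unknot in the $3$-sphere.

A {\it $(g,b)$-decomposition} of $K$ is a genus $g$ Heegaard splitting $(V,W;\Sigma)$ such that $K$ meets each handlebody in $b$ trivial arcs.
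We identify two decompositions if an isotopy of the pair $(L(p,q),K)$ matches their handlebodies $V$.
Arrange that $S=\Sigma\cap X$ has boundary $C$ and that the black gaps lie in $V$.
The $(g,b)$-decompositions then correspond to the $\mathcal D$-orbits of bridge surfaces with $n=g+b-1$.

The group $\mathcal G(S)$ consists of the isotopy classes of diffeomorphisms of $(L(p,q),K,V)$ that preserve the orientations of the manifold and of $K$.
It has index at most two in the Goeritz group of \cite{HIKK}, where $K$ may be reversed.

\begin{theorem}
\label{thm:main}
Let $K$ be the core of $L(p,q)$, and let $g\geq0$ and $b\geq1$ with $n=g+b-1\geq1$.
Every $(g,b)$-decomposition of $K$ has a relative Euler characteristic, which vanishes for all but finitely many of them.
Summing over all $(g,b)$-decompositions,
\[
\sum e(S)=-\frac1n\Bigl(u+\frac{w}{2bp}\Bigr).
\]
Here, among the closed walks of length $2n$ on $\mathbb Z$ starting at $0$,
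\begin{enumerate}
\item $w$ counts those that visit exactly $bp$ integers, and
\item $u$ counts those that visit more than $b$ integers and avoid both $bq$ and $bq-bp$.
\end{enumerate}
In particular, $u=0$ for the unknot.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:structure}, $e(S)=0$ when $\pi(S)$ is crossing.
It also vanishes when $\pi(S)$ has a single block and $S$ is not a bridge surface.
Theorem \ref{thm:finite} therefore gives the finiteness statements, together with
\[
A^\times(r,j)=0,\qquad\sum e(S)=\frac{B(r,j)}{r},
\]
for all $p$, $q$ and $b$.
We compare Proposition \ref{prop:trace} with Lemma \ref{lem:blocks}.
As $b$ varies, the coefficients $\binom{2b}{b-k}$ form a unitriangular matrix, so we may compare term by term.

For $p=1$, the comparison and Lemma \ref{lem:walks} give $B(k,0)=-w(k)/2n$.
This is the theorem for the unknot.

Let $p\geq2$.
The telescoping identity
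\[
(b+i)\binom{2b}{b-i}=\sum_{k=i}^b2k\binom{2b}{b-k}
\]
rewrites Lemma \ref{lem:blocks} as
\[
A(r,j)=\sum_{k=1}^b\binom{2b}{b-k}\Bigl(B(kp,kq)+2kp\sum_{i\leq k}B(i,0)\Bigr).
\]
Comparing the terms with $k=b$, we obtain
\begin{align*}
-2nB(r,j)&=P(r+1)+P(r-1)-2P(r,j)-2r\sum_{i\leq b}w(i)\\
&=w(r)+2\bigl(P(r)-P(r,j)\bigr)-2r\sum_{i\leq b}w(i).
\end{align*}
Both $j$ and $r-j$ are at least $b$, so a walk visiting at most $b$ integers avoids $j$ and $j-r$.
By Lemma \ref{lem:walks}, the right side is therefore $w+2ru$.
\end{proof}

A surface whose disk complex is not contractible is called {\it topologically minimal} \cite{Ba}.

\begin{cor}
Suppose that $p=1$ and $b\geq2$, or that $p\geq2$ and $g\geq1$.
Then the core of $L(p,q)$ has a topologically minimal $(g,b)$-decomposition.
For fixed $p$, $q$ and $b$, as $g\to\infty$,
\[
\sum e(S)\sim-\frac1{bpn}\Bigl(2\cos\frac{\pi}{bp+1}\Bigr)^{2n}.
\]
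\end{cor}

\begin{proof}
It suffices for the first claim to show that $u$ or $w$ is positive.
If $p=1$, then $n\geq b-1$, so $w>0$.
If $p=2$ and $b=1$, then $w=2$.
In the remaining cases $n\geq b$, and at least $b+1$ integers lie strictly between $j-r$ and $j$, so $u>0$.

For the asymptotics, write $B(r,j)$ in terms of the sums $P$.
The contributions of $\zeta=1$ cancel, and the largest remaining terms are the two in $P(r+1)$ with $\zeta=e^{\pm2\pi i/(r+1)}$.
\end{proof}

\begin{remark}
Bridge decompositions of the unknot are standard \cite{HS}, so for $p=1$ the sum has a single term.
Its value is $-1/(2g+2)$ for $b=2$, and $-(2^{g+2}-2)/(3g+6)$ for $b=3$.

For $b=2$ the model gives more.
The set $M_2$ has two elements, so there is one orbit of filling simplices, of dimension $2g+1$, with stabilizer of order $2g+2$.
Hence the reduced homology of the disk complex of the $(g,2)$-decomposition of the unknot lies in degree $2g$.
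It has a basis that the Goeritz group permutes transitively up to sign, with finite stabilizers.
\end{remark}

\end{document}
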